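\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\title{\bf Finiteness of Binary Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
A binary geometry is an affine variety whose coordinate strata realize a flag simplicial complex. It is defined by $u$-equations, whose exponents may be any positive integers. We bound these exponents in terms of the number of variables. Hence each complex has only finitely many binary geometries, and Lam's existence problem is decidable. We give much smaller bounds for spheres, and we classify binary hexagons.
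\end{abstract}

\section{Introduction}

The five equations $u_i + u_{i+2}u_{i+3} = 1$, with indices modulo $5$, define a surface in $\C^5$. Up to signs, they go back to Gauss and his pentagramma mirificum. The surface meets the coordinate hyperplanes in five lines that form a pentagon. To obtain a hexagon in this way, one must allow exponents:
\begin{equation}
\label{eq:hexagon}
u_i \,+\, u_{i+2}\,u_{i+3}^{\,b_i}\,u_{i+4} \,\,=\,\, 1 \qquad \hbox{for} \,\, i \in \mathbb{Z}/6\mathbb{Z}.
\end{equation}
There are infinitely many vectors $b$ to try. Up to symmetry, precisely three of them work, as we shall see in Theorem~\ref{thm:hexagon}. This article proves finiteness for all complexes in all dimensions.

Varieties of this kind are called binary geometries. They were introduced by Arkani-Hamed, He, Lam and Thomas \cite{AHLT} as generalizations of the moduli space $\mathcal{M}_{0,n}$ that underlies string amplitudes. Lam formalized the notion, and he asked which flag simplicial complexes have binary geometries \cite[Problem 2.2]{Lam}. Examples come from cluster algebras of finite type \cite{AHL}, from generalized permutohedra \cite{HLRZ} and from pellytopes \cite{BTT}. See \cite{BG} for recent work on related polytopes. In the other direction, Lam showed that the complex must be a pseudomanifold, and he classified the geometries of dimension one.

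Any given system of exponents can be tested by computer algebra. However, the definition puts no limit on their size, so no finite search is known to be exhaustive. Our main result supplies that limit.

\begin{customthm}{\ref{thm:main}}
Let $U \subset \C^n$ be a binary geometry of dimension $d$. Then all exponents in its $u$-equations satisfy $\,a_{ij} \leq \deg(U) < (2n)^{2^{n-d}}$.
\end{customthm}

\begin{customthm}{\ref{thm:decide}}
Every flag complex $\Delta$ has only finitely many binary geometries. There is an algorithm that takes $\Delta$ as input and lists all of them. In particular, it is decidable whether $\Delta$ has a binary geometry.
\end{customthm}

This answers Lam's question in the algorithmic sense. We do not give a combinatorial characterization of the complexes that occur, and the algorithm is far from practical.

A complex is {\em strongly connected} if any two facets are joined by a sequence of facets in which consecutive members differ by one vertex. All simplicial spheres have this property. For such complexes we remove one exponential from the bound. The other one is needed.

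\begin{customthm}{\ref{thm:connected}}
If the complex of a binary geometry $U \subset \C^n$ is strongly connected, then all exponents satisfy $\,a_{ij} \leq n^{3n}$.
\end{customthm}

\begin{customthm}{\ref{thm:lower}}
For all $d \geq 2$ and $n \geq 2d$, some simplicial $(d-1)$-sphere with $n$ vertices has a binary geometry in which the Fibonacci number $\mathrm{Fib}_{n-2d+1}$ occurs as an exponent.
\end{customthm}

Here are the definitions, following \cite[Definition 2.1]{Lam}. Let $\Delta$ be a simplicial complex with vertex set $[n] = \{1,\ldots,n\}$, where $n \geq 1$. Two vertices are {\em compatible} if they lie in a common face. We assume that $\Delta$ is {\em flag}, so every set of pairwise compatible vertices is a face. Maximal faces are called {\em facets}, and $d$ denotes the largest cardinality of a face. An {\em exponent matrix} for $\Delta$ is an $n \times n$ matrix $(a_{ij})$ of nonnegative integers such that $a_{ij} = 0$ if and only if $i$ and $j$ are compatible. It need not be symmetric. The associated {\em $u$-equations} are
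\begin{equation}
\label{eq:u}
u_i \,+\, M_i(u) \,=\, 1 \quad \hbox{for} \,\, i \in [n], \qquad \hbox{where} \quad M_i(u) \,=\, \prod_{j=1}^n u_j^{a_{ij}}.
\end{equation}
Let $U \subset \C^n$ be their set of solutions. For $S \subseteq [n]$ we put $U_S = \{u \in U : u_i = 0 \hbox{ for all } i \in S\}$. This is empty unless $S \in \Delta$. We call $U$ a {\em binary geometry} if $U_S$ is nonempty and irreducible of dimension $d - |S|$ for every face $S \in \Delta$, including $S = \emptyset$. Geometries with different exponent matrices are counted as different.

The proofs are arranged in four sections. Section~\ref{sec2} describes $U$ near its strata of dimension zero and one, and it applies this to the hexagon. In Section~\ref{sec3} we show that the coefficients in (\ref{eq:u}) cannot be deformed, and we derive Theorems~\ref{thm:main} and \ref{thm:decide}. Section~\ref{sec4} compares the exponents at adjacent facets, which leads to Theorem~\ref{thm:connected}. In Section~\ref{sec5} we construct the geometries in Theorem~\ref{thm:lower}, and we pose two questions.

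\section{Corners, Edges, and Hexagons}
\label{sec2}

We begin with the smallest polygon for which the exponents are not determined by $\Delta$.

\begin{thm}
\label{thm:hexagon}
Up to dihedral symmetry, the hexagon has precisely three binary geometries. They are given by (\ref{eq:hexagon}), where $b$ equals $\,(1,1,2,1,1,2)$, $\,(1,2,1,2,1,2)\,$ or $\,(1,3,1,3,1,3)$.
\end{thm}

The second of these is the cluster configuration space of type $B_2$ in \cite{AHLT}. The proof rests on two general facts, which are also used in the later sections. For both, $U$ is any binary geometry. Given a facet $F$ of $\Delta$, the {\em corner} $u^F$ is the point with coordinates $u_i = 0$ for $i \in F$ and $u_j = 1$ for $j \notin F$.

\begin{lem}
\label{lem:corner}
Every facet $F$ has $d$ elements, and $U_F = \{u^F\}$. Near $u^F$, the variety $U$ is a complex manifold with local coordinates $(u_i : i \in F)$.
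\end{lem}

\begin{proof}
Let $j \notin F$. Since $\Delta$ is flag and $F$ is maximal, the monomial $M_j$ is divisible by $u_i$ for some $i \in F$. Hence $u_j = 1$ on $U_F$. So $U_F$ is the single point $u^F$, and this implies $|F| = d$. For the same reason, the Jacobian matrix of the equations indexed by $j \notin F$, with respect to the unknowns indexed by $j \notin F$, is the identity at $u^F$. Near $u^F$, these $n-d$ equations define the graph of a holomorphic map on a polydisc in $\C^F$. The germ of $U$ lies in this graph. It has dimension $d$ because $U$ is irreducible of dimension $d$. The two germs are therefore equal.
\end{proof}

A {\em ridge} is a face $R$ with $d-1$ elements. The curve $U_R$ is an {\em edge} of $U$. Lam proved that every stratum $U_S$ is a binary geometry for the link of $S$, with the restricted exponents, and that the line $u_1 + u_2 = 1$ is the only binary geometry of dimension one \cite[Proposition 2.6 and Theorem 2.9]{Lam}. We use this in the following form.

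\begin{prop}[Lam]
\label{prop:edge}
Every ridge $R$ lies in exactly two facets $R \cup \{x\}$ and $R \cup \{y\}$, and we have $\,a_{xy} = a_{yx} = 1$.
\end{prop}

\begin{rmk}
\label{rmk:polygon}
Let $\Delta$ be a polygon with $n \geq 4$ vertices. Proposition~\ref{prop:edge} says that $a_{ij} = 1$ whenever $i$ and $j$ have distance two. Conversely, take any exponent matrix with this property. Then $U_{\{i\}}$ is the line on which $u_i = 0$, $\,u_{i-1} + u_{i+1} = 1$, and all other coordinates are $1$. Also, $U_{\{i,i+1\}}$ is a point. So $U$ is a binary geometry if and only if it is an irreducible surface.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:hexagon}]
By Remark~\ref{rmk:polygon}, the equations have the form (\ref{eq:hexagon}). Fix an index $k$. By Lemma~\ref{lem:corner}, we can expand all coordinates as power series in $s = u_{k+2}$ and $t = u_{k+3}$. Modulo $t$, we have $u_{k-1} \equiv u_k \equiv u_{k+1} \equiv 1$ and $u_{k+4} \equiv 1-s$. Modulo $t^2$, this gives
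$$ u_{k-1} \,\equiv\, 1 - t\,s^{b_{k-1}}, \qquad u_k \,\equiv\, 1 - t^{b_k} s(1-s), \qquad u_{k+1} \,\equiv\, 1 - t\,(1-s)^{b_{k+1}}. $$
We compare the coefficients of $t$ in the equation $\,1-t = u_{k-1}\,u_k^{b_{k+3}}\,u_{k+1}$, and we find
\begin{equation}
\label{eq:firstorder}
s^{b_{k-1}} \,+\, (1-s)^{b_{k+1}} \,+\, c \cdot s(1-s) \,\,=\,\, 1,
\end{equation}
where $c = b_{k+3}$ if $b_k = 1$, and $c = 0$ otherwise.

If $b_k \geq 2$, then setting $s = 1/2$ shows $b_{k-1} = b_{k+1} = 1$. Suppose $b_k = 1$, so that $c > 0$. We evaluate the derivative of (\ref{eq:firstorder}) at $s=0$ and $s=1$. If one of $b_{k-1},b_{k+1}$ equals $1$, then the other equals $2$, and $c = 1$. Otherwise $b_{k-1} = b_{k+1} = c$, and $s = 1/2$ gives $2^{1-c} + c/4 = 1$. Therefore
$$ b_k = 1 \quad \hbox{implies} \quad (b_{k-1},b_{k+1},b_{k+3}) \,\in\, \bigl\{ (1,2,1),\,(2,1,1),\,(2,2,2),\,(3,3,3) \bigr\}. $$
Some entry of $b$ equals $1$, because the neighbors of any larger entry do. Starting from that entry, each of the four triples determines $b$, and we obtain the three vectors in the theorem.

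It remains to prove irreducibility. The first vector is treated in Example~\ref{ex:hexagon}. For the other two, let $\beta \in \{2,3\}$ and rename the variables so that the equations read
$$ x_i + y_i\,x_j x_k \,\,=\,\, y_i + x_i^\beta\, y_j y_k \,\,=\,\, 1 \qquad \hbox{for} \,\, \{i,j,k\} = \{1,2,3\}. $$
Where $x_1x_2x_3 \neq 0$, we substitute $y_i = (1-x_i)/(x_jx_k)$. The three remaining equations become $1 - x_i + x_i^{\beta-2}(1-x_j)(1-x_k) = x_jx_k$. These coincide, and they define the irreducible surface
$$ x_1 + x_2 + x_3 = 2 \quad \hbox{for} \,\, \beta = 2, \qquad x_1x_2 + x_1x_3 + x_2x_3 - x_1x_2x_3 = 1 \quad \hbox{for} \,\, \beta = 3. $$
The rest of $U$ consists of the three lines $U \cap \{x_i = 0\}$. Both surfaces are smooth at $(0,1,1)$, and $(1,-s,s-1)$ is a tangent vector there for every $s \in \C$. Along an arc with this tangent vector, $(y_1,y_2,y_3)$ tends to $(1,s,1-s)$. Hence the line $U \cap \{x_1 = 0\}$ lies in the closure of $U \cap \{x_1x_2x_3 \neq 0\}$. By symmetry, so do the other two lines. Thus $U$ is irreducible.
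\end{proof}

\section{Rigidity and Degree}
\label{sec3}

In this section $\Delta$ is arbitrary. The degree of an affine variety is that of its projective closure.

\begin{thm}
\label{thm:main}
Let $U \subset \C^n$ be a binary geometry of dimension $d$. Then all exponents in its $u$-equations satisfy $\,a_{ij} \leq \deg(U) < (2n)^{2^{n-d}}$.
\end{thm}

We work on the very affine variety $Y = (\C \setminus \{0,1\})^n$, and we consider the morphism
\begin{equation}
\label{eq:z}
z : Y \rightarrow (\C^*)^n, \qquad z_i \,=\, \frac{1-u_i}{M_i(u)} .
\end{equation}
Its fiber over ${\bf 1} = (1,\ldots,1)$ is $U \cap Y$. This is the complement of the divisors $U_{\{i\}}$ in $U$, so it is dense in $U$. The logarithmic differentials of (\ref{eq:z}) are
\begin{equation}
\label{eq:dlog}
- {\rm dlog}(z_i) \,\,=\,\, \sum_{j=1}^n \,\bigl( \delta_{ij}\,u_j + a_{ij}(1-u_j) \bigr)\, \frac{{\rm d}u_j}{u_j(1-u_j)}.
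\end{equation}
Here the exponents have turned into coefficients of linear polynomials. Minors formed from (\ref{eq:dlog}) will therefore yield equations for $U$ whose degrees do not depend on the $a_{ij}$.

\begin{example}
Consider $u_1 + u_2^a = u_2 + u_1^b = 1$. The determinant of the coefficients in (\ref{eq:dlog}) is $\,u_1u_2 - ab(1-u_1)(1-u_2)$. It vanishes on every curve of solutions, so such a curve has degree at most two, no matter how large $a$ and $b$ are. For $a=b=1$ the determinant is $u_1 + u_2 - 1$.
\end{example}

The use of logarithmic differentials to get bounds that are uniform in the exponents comes from the theory of unlikely intersections; see Zilber \cite{Zil} and Bombieri, Masser and Zannier \cite{BMZ}. That method controls the locus swept out by all large fibers of $z$, but in general it says nothing about the degree of a single fiber. We need to know that our fiber does not move in a family. This is where the corners enter.

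\begin{lem}
\label{lem:rigid}
Let $Z \subseteq \C^n$ be an irreducible variety that contains $U$. If the general fiber of the restriction of $z$ to $Z \cap Y$ has dimension at least $d$, then $Z = U$.
\end{lem}

\begin{proof}
Let $\Gamma \subset \C^n \times \C^n$ be the closure of the graph of $z$ on $Z \cap Y$. This variety is irreducible, it contains $U \times \{{\bf 1}\}$, and its points $(u,z)$ satisfy the deformed $u$-equations
\begin{equation}
\label{eq:deformed}
u_i \,+\, z_i\, M_i(u) \,\,=\,\, 1 \qquad \hbox{for} \,\, i \in [n].
\end{equation}
The image of $\Gamma$ in the second factor has dimension at most $\dim(\Gamma) - d$. Hence every irreducible component of every nonempty fiber of this projection has dimension at least $d$.

Fix a facet $F$, and write $t = (u_i : i \in F)$. As in Lemma~\ref{lem:corner}, we apply the implicit function theorem at $(u^F,{\bf 1})$ to the equations in (\ref{eq:deformed}) that are indexed by $j \notin F$. In a neighborhood $\mathcal{N}$ of that point, these equations are equivalent to $u_j = \phi_j(t,z)$ for $j \notin F$. The functions $\phi_j$ are holomorphic on a product $P \times Q$ of polydiscs around $0 \in \C^F$ and ${\bf 1} \in \C^n$. They satisfy $\phi_j(0,z) = 1$ for all $z \in Q$, since $M_j$ vanishes when $t = 0$.

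Consider any point $(u^*,z^*)$ in $\Gamma \cap \mathcal{N}$. Near $u^*$, the fiber of $\Gamma$ over $z^*$ has dimension at least $d$, and it lies in the graph of $\phi(\,\cdot\,,z^*)$, which is a manifold of dimension $d$. So the fiber contains an open subset of that graph. For $i \in F$, the monomial $M_i$ involves only unknowns $u_j$ with $j \notin F$. We conclude that the holomorphic function
$$ t \,\,\mapsto\,\, t_i \,+\, z^*_i \cdot M_i\bigl(\phi(t,z^*)\bigr) \,-\, 1 $$
vanishes on a nonempty open subset of $P$, and hence on all of $P$. At $t = 0$ its value is $z^*_i - 1$.

We have shown that $z_i = 1$ on $\Gamma \cap \mathcal{N}$ for $i \in F$. This set is open in the classical topology on $\Gamma$, and it contains $(u^F,{\bf 1})$. It is Zariski dense because $\Gamma$ is irreducible. So $z_i = 1$ holds on all of $\Gamma$. Every $i \in [n]$ lies in some facet. Thus (\ref{eq:deformed}) reduces to (\ref{eq:u}) on $\Gamma$, which means $Z \subseteq U$.
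\end{proof}

We use two standard properties of the degree \cite{Hei}. It does not increase under linear projections. And, by B\'ezout's inequality, the degrees of the irreducible components of an intersection of varieties sum to at most the product of the degrees of these varieties.

\begin{lem}
\label{lem:step}
Let $Z \subseteq \C^n$ be an irreducible variety of degree $D$ that strictly contains $U$. Then some polynomial of degree at most $2nD$ vanishes on $U$ but not on $Z$.
\end{lem}

\begin{proof}
Let $e = \dim(Z)$. After relabeling, $u_1,\ldots,u_e$ are algebraically independent on $Z$. For $k > e$, the projection of $Z$ to the coordinates $u_1,\ldots,u_e,u_k$ is dense in a hypersurface. Let $g_k$ be its irreducible equation. Then $\deg(g_k) \leq D$, and $\partial g_k/\partial u_k$ does not vanish identically on $Z$. Hence ${\rm d}g_{e+1},\ldots,{\rm d}g_n$ are a basis of the conormal space at a general point of $Z$.

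We write these $n-e$ forms and the $n$ forms in (\ref{eq:dlog}) in the basis ${\rm d}u_j/(u_j(1-u_j))$. The result is a polynomial matrix $L$ with $n$ columns. Its first $n-e$ rows have entries of degree at most $D+1$, and its other rows have entries of degree at most $1$.

At a smooth point of $U \cap Y$, all of our forms vanish on the tangent space of $U$. So $L$ has rank at most $n-d$ there, and hence everywhere on $U$. By Lemma~\ref{lem:rigid}, the general fiber of $z$ on $Z \cap Y$ has dimension at most $d-1$. By generic smoothness, the differential of $z$ has rank at least $e-d+1$ on a general tangent space of $Z$. At such a point, the rank of $L$ is at least
$$ (n-e) \,+\, (e-d+1) \,\,=\,\, n-d+1. $$
Thus some minor of size $n-d+1$ vanishes on $U$ but not on $Z$. The degree of that minor is at most $(n-e)D + (n-d+1) \leq 2nD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
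We construct irreducible varieties $\C^n = Z_0 \supset Z_1 \supset \cdots \supset Z_{n-d} = U$, where $Z_k$ has codimension $k$. Given $Z_k$ with $k < n-d$, we intersect it with the hypersurface from Lemma~\ref{lem:step}, and we let $Z_{k+1}$ be a component that contains $U$. By B\'ezout's inequality, the degrees $D_k = \deg(Z_k)$ satisfy $2nD_{k+1} \leq (2nD_k)^2$. Since $D_0 = 1$, we obtain
$$ 2n \cdot \deg(U) \,\,\leq\,\, (2n)^{2^{n-d}}. $$

Now suppose $a_{ij} > 0$, and choose a facet $F$ that contains $j$. We intersect $U$ with the $d-1$ hyperplanes $u_l = \epsilon$ for $l \in F \setminus \{j\}$, where $\epsilon \neq 0$ is small. By Lemma~\ref{lem:corner}, the intersection is a disc with coordinate $u_j$ near $u^F$. The irreducible component that contains this disc is a curve $C$ with $\deg(C) \leq \deg(U)$. No coordinate other than $u_j$ vanishes on the disc. Hence $1 - u_i = M_i(u)$ has a zero of order exactly $a_{ij}$ at its center. In other words, the hyperplane $u_i = 1$ meets $C$ with multiplicity $a_{ij}$ at that point. This implies $a_{ij} \leq \deg(C) \leq \deg(U)$.
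\end{proof}

\begin{thm}
\label{thm:decide}
Every flag complex $\Delta$ has only finitely many binary geometries. There is an algorithm that takes $\Delta$ as input and lists all of them. In particular, it is decidable whether $\Delta$ has a binary geometry.
\end{thm}

\begin{proof}
We run through the finitely many exponent matrices allowed by Theorem~\ref{thm:main}. For each of these, and each face $S \in \Delta$, the variety $U_S$ is defined by explicit polynomials with integer coefficients. A Gr\"obner basis shows whether it is empty, and gives its dimension. There are also algorithms for counting its irreducible components over $\C$; see for instance \cite{BS}. We output the matrices for which every $U_S$ is nonempty and irreducible of dimension $d-|S|$.
\end{proof}

\section{Flips and Wronskians}
\label{sec4}

The proof in Section~\ref{sec3} treats the corners one at a time. We now travel between corners along the edges of $U$. In $\Delta$, this is the {\em flip} from a facet $R \cup \{x\}$ to the adjacent facet $R \cup \{y\}$.

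\begin{thm}
\label{thm:connected}
If the complex of a binary geometry $U \subset \C^n$ is strongly connected, then all exponents satisfy $\,a_{ij} \leq n^{3n}$.
\end{thm}

The theorem follows from a linear inequality that holds in every binary geometry.

\begin{prop}
\label{prop:flip}
Let $R \cup \{x\}$ and $R \cup \{y\}$ be the two facets that contain a ridge $R$. Then
\begin{equation}
\label{eq:flip}
a_{jx} + a_{jy} \,\,\leq\,\, \binom{n-d-1}{2} \cdot \sum_{l \in R} a_{jl} \qquad \hbox{for all} \,\, j \notin R \cup \{x,y\}.
\end{equation}
\end{prop}

Equality occurs for the pentagon, and also for the third hexagon in Theorem~\ref{thm:hexagon}. To prove (\ref{eq:flip}), we extend the identity (\ref{eq:firstorder}) to all orders in $t$. We first bound the cancellation in such sums.

\begin{lem}
\label{lem:wronski}
Let $f = c_1f_1 + \cdots + c_Nf_N$, where $f_j = s^{p_j}(1-s)^{q_j}$ with integers $p_j,q_j \geq 0$, and the $c_j$ are positive real numbers. Then $\,p_j + q_j \leq \deg(f) + \binom{N}{2}\,$ for all $j$.
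\end{lem}

For linearly independent $f_j$, this is the Wronskian method of Voloch \cite{Vol} and Brownawell and Masser \cite{BM}, which was applied to sums of this shape in \cite{CGKPS}. Positivity lets us drop the independence. For $f=1$ and $N \geq 2$, the sharp bound $2N-3$ is due to D'Angelo, Kos and Riehl \cite{DKR}.

\begin{proof}
We prove the claim for $j=1$. The vectors $c' \in \R^N_{\geq 0}$ with $\sum_j c'_jf_j = f$ form a polyhedron. It is bounded, since all $f_j$ are positive at $s = 1/2$. The coordinate $c'_1$ is positive at one point of this polytope, and hence at one of its vertices. The $f_j$ in the support of a vertex are linearly independent. Passing to that vertex does not increase $N$. So we may assume that $f_1,\ldots,f_N$ are linearly independent.

Their Wronskian $W$ is then a nonzero polynomial. It vanishes to order at least $\sum_j p_j - \binom{N}{2}$ at $s=0$, and to order at least $\sum_j q_j - \binom{N}{2}$ at $s=1$. Moreover, $c_1 W$ is the Wronskian of $f,f_2,\ldots,f_N$. These facts give a lower bound and an upper bound on its degree:
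$$ \sum_{j=1}^N (p_j+q_j) - 2\binom{N}{2} \,\,\leq\,\, \deg(W) \,\,\leq\,\, \deg(f) + \sum_{j=2}^N (p_j+q_j) - \binom{N}{2}. $$
Comparing the outer terms proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flip}]
Let $J = [n] \setminus (R \cup \{x,y\})$, so $|J| = n-d-1$. For $j \in J$ we set
$$ p_j = a_{jx}, \qquad q_j = a_{jy}, \qquad r_j = \sum_{l \in R} a_{jl}, \qquad c_j = \sum_{l \in R} a_{lj}. $$
By Proposition~\ref{prop:edge}, each $j \in J$ is incompatible with some $l \in R$. Hence $r_j$ and $c_j$ are positive.

We apply Lemma~\ref{lem:corner} to the facet $R \cup \{x\}$, and we specialize the local coordinates to $u_x = s$ and $u_l = t$ for all $l \in R$. The other coordinates become power series in $s$ and $t$. They satisfy
\begin{equation}
\label{eq:system}
u_y \,=\, 1 - s \prod_{k \in J} u_k^{a_{yk}} \qquad {\rm and} \qquad u_j \,=\, 1 - t^{r_j} s^{p_j} u_y^{q_j} \prod_{k \in J} u_k^{a_{jk}} \quad \hbox{for} \,\, j \in J.
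\end{equation}
In particular, $u_j \equiv 1$ and $u_y \equiv 1-s$ modulo $t$. The product of the equations $1-u_l = M_l$ over all $l \in R$ gives one more identity:
\begin{equation}
\label{eq:product}
\sum_{j \in J} c_j \log(u_j) \,\,=\,\, (d-1) \log(1-t).
\end{equation}

Let $N_r$ be the number of $j \in J$ with $r_j = r$, and put $\mu_r = \binom{N_1}{2} + \cdots + \binom{N_r}{2}$. All $\mu_r$ are at most $\binom{|J|}{2}$. It therefore suffices to prove the following statement for all $r \geq 0$:
\begin{equation}
\label{eq:claim}
p_j + q_j \,\leq\, \mu_r \cdot r_j \qquad \hbox{for all} \,\, j \in J \,\, \hbox{with} \,\, r_j \leq r.
\end{equation}
This is vacuous for $r = 0$. Let $r \geq 1$, assume (\ref{eq:claim}) for $r-1$, and abbreviate $\mu = \mu_{r-1}$.

Let $\mathcal{P}$ be the ring of all series $\sum_{m \geq 0} h_m(s)\,t^m$ in which $h_m$ is a polynomial of degree at most $\mu m$. This ring is closed under $t$-adic limits. We truncate the system (\ref{eq:system}) by replacing the equation for $u_j$ with $u_j = 1$ whenever $r_j \geq r$. Since all $r_j$ are positive, iteration from the starting values $u_j = 1$ converges $t$-adically to a solution $v$ of the truncated system. Each iterate has its coordinates indexed by $J$ in $\mathcal{P}$. Indeed, $s^{p_j}u_y^{q_j}$ is then a polynomial in $s$ of degree at most $p_j+q_j$ with coefficients in $\mathcal{P}$, and $p_j+q_j \leq \mu r_j$ holds for $r_j < r$. Hence $v_j$ and $\log(v_j)$ lie in $\mathcal{P}$ for all $j \in J$.

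We next compare $u$ with $v$. If $r_j \geq r$ then $u_j \equiv v_j = 1$ modulo $t^r$. If $u_k \equiv v_k$ modulo $t^m$ for all $k \in J$, then (\ref{eq:system}) implies $u_j \equiv v_j$ modulo $t^{m+1}$ whenever $r_j < r$. We apply this for $m = 1,\ldots,r$. Modulo $t^{r+1}$, the outcome is
$$ \log(u_j) \,\,\equiv\,\, \begin{cases} \,\log(v_j) & \hbox{if} \,\, r_j < r, \\ \,-t^r s^{p_j}(1-s)^{q_j} & \hbox{if} \,\, r_j = r, \\ \,0 & \hbox{if} \,\, r_j > r. \end{cases} $$
Extracting the coefficient of $t^r$ in (\ref{eq:product}) now shows that the polynomial
$$ \sum_{j \,:\, r_j = r} c_j \, s^{p_j}(1-s)^{q_j} $$
has degree at most $\mu r$. It has $N_r$ summands, and the $c_j$ are positive. By Lemma~\ref{lem:wronski}, each summand satisfies $p_j + q_j \leq \mu r + \binom{N_r}{2} \leq \mu_r \cdot r$. Since $\mu \leq \mu_r$, this proves (\ref{eq:claim}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
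Put $N = n-d-1$ and $B = \max\{1, (d-1)\binom{N}{2}\}$. Fix a vertex $i$ and a facet $F$ that contains $i$. Then $a_{il} = 0$ for $l \in F$. By hypothesis, some sequence of flips starts at $F$ and visits all facets. Let $y_0,y_1,\ldots,y_N$ be the vertices outside $F$, in the order of their first appearance. We show $a_{iy_m} \leq B^m$ by induction on $m$.

The vertex $y_m$ first appears in a flip from $R \cup \{x\}$ to $R \cup \{y_m\}$, where $R \cup \{x\}$ is a subset of $F \cup \{y_0,\ldots,y_{m-1}\}$. If $i \in R \cup \{x\}$, then $a_{iy_m} \leq 1$ by Proposition~\ref{prop:edge}. This covers the case $m=0$. Otherwise, Proposition~\ref{prop:flip} and the induction hypothesis give
$$ a_{iy_m} \,\,\leq\,\, \binom{N}{2} \cdot (d-1) \cdot B^{m-1} \,\,\leq\,\, B^m. $$
Thus all exponents are at most $B^N$, and $B \leq n^3$.
\end{proof}

\begin{rmk}
This section used only the conclusions of Lemma~\ref{lem:corner} and Proposition~\ref{prop:edge}. Its bounds remain valid for $u$-equations that have additional components away from the corners.
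\end{rmk}

\section{Large Exponents, and Open Questions}
\label{sec5}

We close by showing that exponential growth does occur. The Fibonacci numbers are normalized by $\mathrm{Fib}_0 = 0$ and $\mathrm{Fib}_1 = 1$.

\begin{thm}
\label{thm:lower}
For all $d \geq 2$ and $n \geq 2d$, some simplicial $(d-1)$-sphere with $n$ vertices has a binary geometry in which the Fibonacci number $\mathrm{Fib}_{n-2d+1}$ occurs as an exponent.
\end{thm}

The construction blows up corners of a polygon. Let $U$ be a binary geometry for the $m$-gon, where $m \geq 4$, and let $x,y$ be adjacent vertices. The monomials $M_x$ and $M_y$ involve neither $u_x$ nor $u_y$. We insert a new vertex between $x$ and $y$, and we use the variables $\xi,w,\eta$ for these three consecutive vertices. In the equations indexed by $k \neq x,y$, we substitute $u_x = \xi w$ and $u_y = \eta w$. The equations indexed by $x$ and $y$ are replaced with
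\begin{equation}
\label{eq:blowup}
\xi + \eta\, M_x \,\,=\,\, \eta + \xi\, M_y \,\,=\,\, w + M_xM_y \,\,=\,\, 1.
\end{equation}
These are three of the five equations of the pentagon. The fans of pellytopes are built by the same kind of subdivision \cite{BTT}. For symmetric matrices, the effect on the exponents is the linking operation of Ekholm, Kucharski and Longhi \cite{EKL}.

\begin{lem}
\label{lem:blowup}
The new equations define a binary geometry $U'$ for the $(m+1)$-gon.
\end{lem}

\begin{proof}
For $k \neq x,y$, the exponent of $w$ in the equation for $u_k$ is $a_{kx} + a_{ky}$, and the exponent of $u_k$ in the equation for $w$ is $a_{xk} + a_{yk}$. Both are positive, and both equal $1$ when $k$ is adjacent to $x$ or $y$. The exponents between $\xi$ and $\eta$ are $1$, and all others are unchanged. So we have $u$-equations for the $(m+1)$-gon, and Remark~\ref{rmk:polygon} applies to them.

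The equations (\ref{eq:blowup}) imply $\,\xi w = \xi - (1-\eta)M_x = 1 - M_x$, and likewise $\eta w = 1 - M_y$. Hence $U'$ is identified with the set of triples $(u,\xi,\eta)$, where $u \in U$ and
$$ \xi + (1-u_x)\,\eta \,\,=\,\, \eta + (1-u_y)\,\xi \,\,=\,\, 1. $$
This linear system has determinant $w = u_x + u_y - u_xu_y$. Thus $U' \cap \{w \neq 0\}$ is isomorphic to a nonempty Zariski open subset of $U$. If $w = 0$ at a point of $U'$, then $u_x = u_y = 0$, so $u$ is the corner $u^{\{x,y\}}$. The fiber over that corner is the line $\xi + \eta = 1$. By Lemma~\ref{lem:corner}, we can approach the corner in $U$ along $(u_x,u_y) = (\epsilon s, \epsilon(1-s))$, for any $s \in \C$. Then $(\xi,\eta) = (u_x/w,u_y/w)$ tends to $(s,1-s)$ as $\epsilon \rightarrow 0$. So the line lies in the closure of $U' \cap \{w \neq 0\}$, and $U'$ is an irreducible surface.
\end{proof}

\begin{example}
\label{ex:hexagon}
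The square $u_1 + u_3 = u_2 + u_4 = 1$ is a binary geometry. One blow-up gives the pentagon in the Introduction. Next take $x=1$ and $y=2$ in that pentagon. Two opposite equations of the resulting hexagon are $w + u_3u_4^2u_5 = 1$ and $u_4 + \xi w^2 \eta = 1$. The monomials in the other four are squarefree. This is the first hexagon in Theorem~\ref{thm:hexagon}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We claim that, for each $m \geq 4$, the $m$-gon has a binary geometry with adjacent vertices $x,y$ and a third vertex $k$ such that $(a_{kx},a_{ky}) = (\mathrm{Fib}_{m-4},\mathrm{Fib}_{m-3})$. For the square we take $(x,y,k) = (2,1,3)$. After blowing up the corner $u^{\{x,y\}}$, the adjacent variables $\eta$ and $w$ have the exponents $\mathrm{Fib}_{m-3}$ and $\mathrm{Fib}_{m-2}$ in the equation for $u_k$. The claim follows from Lemma~\ref{lem:blowup} by induction on $m$.

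Now let $m = n-2d+4$, and take the product with $d-2$ copies of the line $u + u' = 1$. Its strata are products of strata of the factors, so it is a binary geometry. The complex is the $(d-2)$-fold suspension of the $m$-gon, which is a $(d-1)$-sphere with $n$ vertices.
\end{proof}

Fix $d \geq 2$, and consider all binary geometries on $(d-1)$-spheres with $n$ vertices. By Theorems~\ref{thm:connected} and \ref{thm:lower}, the logarithm of the largest exponent has order between $n$ and $n \log n$.

\begin{quest}
Is there a constant $C$ such that $a_{ij} \leq C^n$ in every binary geometry in $\C^n$?
\end{quest}

\begin{quest}
Is the complex of a binary geometry always strongly connected? If so, then the bound $n^{3n}$ can be used for every input to the algorithm in Theorem~\ref{thm:decide}.
\end{quest}

\end{document}
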